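\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Pp}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Tails of exit times from unstable equilibria\\ via a differential inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bakhtin and Pajor-Gyulai computed the vanishing noise asymptotics for the probability that a one-dimensional diffusion stays near an unstable equilibrium for an unusually long time and then leaves on a given side. We give a short proof of their theorem. It rests on one differential inequality, obtained by applying It\^o's formula to a Gaussian kernel, and it treats all logarithmic time scales at once. It also gives a power bound on the relative error.
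\end{abstract}

\section{Introduction}

A diffusion with noise of size $\e$, started near a repelling equilibrium with expansion rate $\lambda$, typically leaves a fixed neighborhood of that point at a time $\tau$ close to $\frac1\lambda\log\frac1\e$, see \cite{Kif81}, \cite{Day95}. For diffusions on the line, Bakhtin and Pajor-Gyulai \cite{BPG19}, \cite{BPG20} sharpened a logarithmic estimate of Mikami \cite{Mik95} by showing that for every $\alpha>1$,
\begin{equation}\label{eq:informal}
\Pp\left(\tau>\frac{\alpha}{\lambda}\log\frac1\e\right)=c\,\e^{\alpha-1}(1+o(1)),\qquad \e\downarrow0,
\end{equation}
with an explicit constant $c$. They also found the limiting law of the exit time and exit point given this rare event. Such long stays matter because they produce the rare transitions in noisy heteroclinic networks, see \cite{BCPG22}.

The proofs of \eqref{eq:informal} known to us first obtain a Gaussian approximation on a limited time scale and then iterate it with the help of the Markov property. In \cite{BPG19}, and in the multidimensional extension by Bakhtin and Chen \cite{BC21}, the approximation comes from Malliavin calculus. The proof in \cite{BPG20} is elementary. It combines an intermediate neighborhood of radius $\e^\beta$, large deviation estimates outside that neighborhood, a coupling with a linear process inside it, a conditional equidistribution lemma, and an induction over time intervals.

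The purpose of this note is to prove the main theorem of \cite{BPG20} without any of these steps. The only tool from stochastic calculus that we use is It\^o's formula. There is no decomposition of the trajectory into stages, and the same computation covers every $\alpha>1$.

\bigskip

We work in the setting of \cite{BPG20}. Let $\cI=[q_-,q_+]$ with $q_-<0<q_+$, let $W$ be a standard Brownian motion, and let $X_\e$ solve
\begin{equation}\label{eq:SDE}
dX_\e(s)=b(X_\e(s))\,ds+\e\sigma(X_\e(s))\,dW(s),\qquad X_\e(0)=\e x,
\end{equation}
until the time $\tau_\cI^\e=\inf\{s\ge0: X_\e(s)\in\{q_-,q_+\}\}$. The coefficient $\sigma$ is Lipschitz, with $\sigma_0:=\sigma(0)>0$. It is allowed to vanish away from the origin. The drift $b\in\cC^2(\R)$ vanishes only at the origin and has the form
\[
b(y)=\lambda y+\eta(y)y^2,\qquad y\in\cI,
\]
where $\lambda>0$ and $\eta\in\cC^2(\cI)$. Writing $(S^t)$ for the flow of $\dot y=b(y)$, we define the linearizing coordinate
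\begin{equation}\label{eq:f}
f(y)=\lim_{t\to\infty}e^{\lambda t}S^{-t}y,\qquad y\in\cI.
\end{equation}
We also need the Gaussian densities
\[
\psi(v,y)=\frac{1}{\sqrt{2\pi v}}\,e^{-y^2/(2v)},\qquad \psi_0(y)=\psi\left(\frac{\sigma_0^2}{2\lambda},y\right).
\]
A function $K(\e)\ge0$ is called \emph{subpolynomial} if $\e^pK(\e)\to0$ as $\e\downarrow0$ for every $p>0$.

\begin{theorem}\label{thm:main}
Let $K$ be subpolynomial, $\alpha>1$, $t\in\R$, and $0<\gamma<\min\{1/2,\alpha-1\}$. Then, as $\e\downarrow0$, uniformly over $|x|\le K(\e)$,
\begin{equation}\label{eq:main}
\Pp\left(\tau_\cI^\e>\frac\alpha\lambda\log\e^{-1}+t;\ X_\e(\tau_\cI^\e)=q_\pm\right)
=\e^{\alpha-1}e^{-\lambda t}|f(q_\pm)|\,\psi_0(x)\,\bigl(1+\cO(\e^\gamma)\bigr).
\end{equation}
Consequently,
\begin{equation}\label{eq:absolute}
\sup_{|x|\le K(\e)}\left|\e^{1-\alpha}\,\Pp\left(\tau_\cI^\e>\frac\alpha\lambda\log\e^{-1}+t;\ X_\e(\tau_\cI^\e)=q_\pm\right)-e^{-\lambda t}|f(q_\pm)|\psi_0(x)\right|\to0,
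\end{equation}
and for every $T\in\R$ and every choice of $x=x(\e)$ with $|x|\le K(\e)$, we have the weak convergence
\begin{multline}\label{eq:conditional}
\mathrm{Law}\left[\left(\tau_\cI^\e-\frac\alpha\lambda\log\e^{-1}-T,\ X_\e(\tau_\cI^\e)\right)\,\Big|\ \tau_\cI^\e>\frac\alpha\lambda\log\e^{-1}+T\right]\\
\Rightarrow\ \exp_\lambda\otimes\,\frac{|f(q_-)|\,\delta_{q_-}+|f(q_+)|\,\delta_{q_+}}{|f(q_-)|+|f(q_+)|},
\end{multline}
where $\exp_\lambda$ denotes the exponential law with rate $\lambda$.
\end{theorem}

\begin{remark}
Statements \eqref{eq:absolute} and \eqref{eq:conditional} form Theorem~1.1 of \cite{BPG20}. Estimate \eqref{eq:main} is stronger, since its error is relative and so remains informative when $\psi_0(x)$ is very small. A power bound on the absolute error was obtained in \cite{BC21} for smoother coefficients and sufficiently small domains.
\end{remark}

Here is the idea of the proof. The process $M(s)=\e^{-1}e^{-\lambda s}f(X_\e(s))$, stopped at the exit, records both the exit time and the exit side in its final value. The event in \eqref{eq:main} says exactly that this value lies in a short interval next to $0$. To compute its probability, we evaluate along $M$ a Gaussian kernel that would give a martingale for a linear equation with additive noise. The kernel is negligible unless $M$ is small, and when $M$ is small, the diffusion coefficient is close to $\sigma_0$. Hence the drift of the kernel is, up to a negligible term, a small multiple of the kernel itself. Integrating this inequality controls the relative error on the whole time axis, which is why no iteration is needed.

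Two parts of this scheme are borrowed. The reduction to a small ball estimate for the stopped process $M$ is taken from \cite[Section~2]{BPG19}, where it is applied to a smaller interval. Replacing the future increments of a martingale by Gaussian ones, after adding a small independent Gaussian variable, is Lindeberg's method in the form used by Bolthausen \cite{Bol82}. The iteration in \cite{BPG19} makes a similar replacement in finitely many blocks. What we add is the observation that, in continuous time, the replacement error obeys a closed differential inequality. This is due to the pathwise bound \eqref{eq:key} below, which holds both before and after the exit.

In Section~\ref{sec:main}, we reduce Theorem~\ref{thm:main} to the small ball estimate, Theorem~\ref{thm:ball}. That estimate is proved in Section~\ref{sec:ball}. Section~\ref{sec:networks} comments on the connection with heteroclinic networks.

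\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We fix $K,\alpha,\gamma$ as in the theorem and write $X=X_\e$, $\tau=\tau_\cI^\e$. Throughout, $\e$ is sufficiently small and $|x|\le K(\e)$. The constants $C$, which may change from line to line, and the constants in $\cO(\cdot)$ are deterministic and do not depend on $\e$, $x$, the time $s$, or the point $a$ of Section~\ref{sec:ball}.

We begin with the standard properties of $f$ (cf.\ \cite{Eiz84}), which on the line can be read off a formula. Since $b$ has a single zero, $\lambda+y\eta(y)>0$ on $\cI$. The function
\[
F(y)=y\exp\left(-\int_0^y\frac{\eta(u)}{\lambda+u\eta(u)}\,du\right)
\]
belongs to $\cC^2(\cI)$ and satisfies $F'b=\lambda F$. Hence $F(S^{-t}y)=e^{-\lambda t}F(y)$ for $t\geq 0$. Since $S^{-t}y\to0$, $F(0)=0$, and $F'(0)=1$, the limit in \eqref{eq:f} equals $F(y)$. Thus $f=F$, so $f(y)$ has the sign of $y$, and
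\begin{equation}\label{eq:f-properties}
f'b=\lambda f,\qquad f'(0)=1,\qquad f(y)=y+\cO(y^2),\qquad |y|\le C|f(y)|,\qquad y\in\cI.
\end{equation}
We also note that $\tau<\infty$ almost surely. Indeed, $2yb(y)+\e^2\sigma^2(y)$ has a positive minimum on $\cI$, so It\^o's formula for the bounded process $X^2(s\wedge\tau)$ gives $\E\tau<\infty$.

Let
\[
M(s)=\e^{-1}e^{-\lambda(s\wedge\tau)}f(X(s\wedge\tau)),\qquad s\ge0.
\]
By It\^o's formula and \eqref{eq:f-properties},
\begin{equation}\label{eq:M}
dM(s)=e^{-\lambda s}\bigl(A(s)\,dW(s)+\e B(s)\,ds\bigr),\qquad M(0)=x+\cO(\e x^2),
\end{equation}
where the processes
\[
A(s)=(f'\sigma)(X(s))\,\ONE_{\{s<\tau\}},\qquad B(s)=\tfrac12(f''\sigma^2)(X(s))\,\ONE_{\{s<\tau\}}
\]
are bounded by $C$. Moreover,
\begin{equation}\label{eq:key}
|A^2(s)-\sigma_0^2|\le C|X(s\wedge\tau)|\le C\e e^{\lambda s}|M(s)|\qquad\text{for all } s\ge0.
\end{equation}
For $s<\tau$, the first inequality holds because $(f'\sigma)^2$ is Lipschitz on $\cI$ and equals $\sigma_0^2$ at the origin. For $s\ge\tau$, it holds because $|X(\tau)|\ge\min\{|q_-|,q_+\}>0$. The second inequality follows from $|y|\le C|f(y)|$.

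The following estimate for the final value of $M$ will be derived from \eqref{eq:M} and \eqref{eq:key} in Section~\ref{sec:ball}.

\begin{theorem}\label{thm:ball}
Let $\delta=c\,\e^{\alpha-1}$ for a fixed $c>0$. Then, uniformly over $|x|\le K(\e)$,
\[
\Pp\bigl(0<\pm M(\tau)<\delta\bigr)=\delta\,\psi_0(x)\bigl(1+\cO(\e^\gamma)\bigr).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $M(\tau)=\e^{-1}e^{-\lambda\tau}f(X(\tau))$ and $f(q_-)<0<f(q_+)$,
\[
\left\{\tau>\frac\alpha\lambda\log\e^{-1}+t;\ X(\tau)=q_\pm\right\}
=\left\{0<\pm M(\tau)<\e^{\alpha-1}e^{-\lambda t}|f(q_\pm)|\right\}.
\]
So \eqref{eq:main} is Theorem~\ref{thm:ball} with $c=e^{-\lambda t}|f(q_\pm)|$, and \eqref{eq:absolute} follows because $\psi_0$ is bounded. Now let $r\ge0$, and divide \eqref{eq:main} with $t=T+r$ by the sum over both signs of \eqref{eq:main} with $t=T$. The factor $\e^{\alpha-1}\psi_0(x)$ cancels, and the ratio converges to
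\[
e^{-\lambda r}\,\frac{|f(q_\pm)|}{|f(q_-)|+|f(q_+)|}
\]
uniformly over $|x|\le K(\e)$. This proves \eqref{eq:conditional}.
\end{proof}

\section{Proof of Theorem \ref{thm:ball}}\label{sec:ball}

We will smooth $M(\tau)$ on a scale $w$ much smaller than $\delta$ and cut off Gaussian tails at $L$ standard deviations, where
\[
w=\e^{1/2}\delta,\qquad L=K^2(\e)+\log\e^{-1}.
\]
The function $L$ is subpolynomial and tends to infinity. For $p>0$ and $|x|\le K(\e)$, we have $\e^p\psi_0(x)\ge\psi_0(0)e^{-(p+\lambda/\sigma_0^2)L}$. Therefore,
\begin{equation}\label{eq:negligible}
e^{-L^2/4}=\cO\bigl(\e^p\psi_0(x)\bigr)\qquad\text{for every fixed } p>0.
\end{equation}

\begin{lemma}\label{lem:density}
Uniformly over $|x|\le K(\e)$ and $|a|\le2\delta$,
\[
\E\,\psi\bigl(w^2,M(\tau)-a\bigr)=\psi_0(x)\bigl(1+\cO(\e^\gamma)\bigr).
\]
\end{lemma}

\begin{proof}
For $s\ge0$, define
\[
v(s)=w^2+\frac{\sigma_0^2}{2\lambda}e^{-2\lambda s},\qquad
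\rho(s)=\frac{e^{-\lambda s}}{\sqrt{v(s)}},\qquad
Z(s)=\frac{M(s)-a}{\sqrt{v(s)}},
\]
and
\[
G(s)=\psi\bigl(v(s),M(s)-a\bigr)=\frac{e^{-Z^2(s)/2}}{\sqrt{2\pi v(s)}}.
\]
We have $v'(s)=-\sigma_0^2e^{-2\lambda s}$. At the point $(v,M-a)$, the derivatives of $\psi$ are $\partial_y\psi=-ZG/\sqrt v$ and $\partial_y^2\psi=2\partial_v\psi=(Z^2-1)G/v$. So It\^o's formula and \eqref{eq:M} give
\begin{equation}\label{eq:Ito}
dG=D\,ds-\rho AZG\,dW,\qquad
D=\left[\tfrac12\rho^2(A^2-\sigma_0^2)(Z^2-1)-\e\rho BZ\right]G.
\end{equation}
Since $v\ge w^2$, both coefficients in \eqref{eq:Ito} are bounded for each fixed $\e$. In particular, the stochastic integral has mean zero.

Let us bound $D$ in terms of $G$. By \eqref{eq:key} and $|a|/\sqrt v\le2\delta/w=2\e^{-1/2}$,
\[
\rho\,|A^2-\sigma_0^2|\le C\e\frac{|M|}{\sqrt v}\le C\e\bigl(|Z|+2\e^{-1/2}\bigr)\le C\e^{1/2}(1+|Z|).
\]
As $B$ is bounded, it follows that $|D|\le C\e^{1/2}\rho\,(1+|Z|)^3G$. If $|Z|\le L$, then $(1+|Z|)^3G\le8L^3G$. If $|Z|>L$, then
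\[
(1+|Z|)^3G\le w^{-1}(1+|Z|)^3e^{-Z^2/2}\le C\theta,\qquad\text{where}\quad\theta=w^{-1}e^{-L^2/4}.
\]
In both cases, $|D|\le C\e^{1/2}L^3\rho\,(G+\theta)$. Taking expectations in \eqref{eq:Ito}, we see that the positive function $g(s)=\E G(s)+\theta$ is absolutely continuous and satisfies
\begin{equation}\label{eq:inequality}
|g'(s)|\le C\e^{1/2}L^3\rho(s)\,g(s)\qquad\text{for almost every } s\ge0.
\end{equation}
Using $\rho(s)\le C$ for $s\le\lambda^{-1}\log w^{-1}$ and $\rho(s)\le e^{-\lambda s}/w$ for larger $s$, we obtain $\int_0^\infty\rho(s)\,ds\le C\log\e^{-1}\le CL$. Hence, dividing \eqref{eq:inequality} by $g$ and integrating,
\begin{equation}\label{eq:ratio}
\left|\log\frac{g(s)}{g(0)}\right|\le C\e^{1/2}L^4=\cO(\e^\gamma),\qquad s\ge0.
\end{equation}

It remains to identify $g$ at the two ends. By bounded convergence,
\[
\lim_{s\to\infty}g(s)=\E\,\psi\bigl(w^2,M(\tau)-a\bigr)+\theta.
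\]
By \eqref{eq:M}, the point $(v(0),M(0)-a)$ is at distance $\cO(w^2+\e L+\delta)$ from $(\sigma_0^2/(2\lambda),x)$. On the segment joining these points, the gradient of $\log\psi$ is $\cO(1+x^2)=\cO(L)$. Since $L(w^2+\e L+\delta)=\cO(\e^\gamma)$, we get
\[
g(0)=\psi_0(x)\bigl(1+\cO(\e^\gamma)\bigr)+\theta.
\]
Finally, $\theta=\cO(\e^\gamma\psi_0(x))$ by \eqref{eq:negligible}. Letting $s\to\infty$ in \eqref{eq:ratio} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Let $N$ be a standard Gaussian variable independent of $M(\tau)$, and set $\xi=M(\tau)+wN$. The density of $\xi$ at $a$ is $\E\,\psi(w^2,M(\tau)-a)$. Let $h=wL$, and note that $h=\cO(\e^\gamma\delta)$. On the event $\{|N|\le L\}$, we have $|\xi-M(\tau)|\le h$. Therefore,
\begin{align*}
\Pp\bigl(0<\pm M(\tau)<\delta\bigr)&\le\Pp(-h<\pm\xi<\delta+h)+\Pp(|N|>L),\\
\Pp\bigl(0<\pm M(\tau)<\delta\bigr)&\ge\Pp(h<\pm\xi<\delta-h)-\Pp(|N|>L).
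\end{align*}
The two intervals for $\xi$ lie in $[-2\delta,2\delta]$ and have length $\delta(1+\cO(\e^\gamma))$. By Lemma~\ref{lem:density}, each has probability $\delta\psi_0(x)(1+\cO(\e^\gamma))$. By \eqref{eq:negligible}, $\Pp(|N|>L)\le2e^{-L^2/2}=\cO(\e^\gamma\delta\psi_0(x))$, and the theorem follows.
\end{proof}

\section{Connection with heteroclinic networks}\label{sec:networks}

In \cite[Section~6]{BPG20}, one of the main obstacles to the study of rare transitions is identified as the need to compare a stochastic integral, stopped at the exit time, with a Gaussian variable on intervals of polynomially small length. Theorem~\ref{thm:ball} is such a comparison on the line. Its proof sees the dynamics only through \eqref{eq:M}, the boundedness of $A$ and $B$, and \eqref{eq:key}.

Near a saddle, the diffusion coefficient also depends on the stable coordinate, so \eqref{eq:key} need not hold as written, and we make no claim about that case. The local limit theorems required for planar networks were proved in \cite{BCPG22} by means of Malliavin calculus. It would be interesting to know whether an inequality like \eqref{eq:inequality} can shorten those proofs as well.

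\end{document}
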